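\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mdr}{\mathrm{mdr}}

\title[Monodromy and Hodge type for Milnor fibers]{Monodromy and Hodge type for the first cohomology of Milnor fibers of hyperplane arrangements}
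\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperplane arrangement, Milnor fiber, Hodge structure, orbifold map, multiple fiber, inflection curve}
\subjclass[2020]{32S22, 32S55, 32S35; 14C21, 32S65}

\begin{document}

\begin{abstract}
Let $F$ be the Milnor fiber of a central complex hyperplane arrangement of rank at least three. We consider the Hodge decomposition of the monodromy eigenspaces $H^1(F,\C)_\lambda$. We show that $H^1(F,\C)_\lambda$ has type $(0,1)$ when $\mathrm{Im}\,\lambda>0$ and type $(1,0)$ when $\mathrm{Im}\,\lambda<0$. Hence the characteristic polynomial of the monodromy determines all equivariant Hodge numbers in degree one. The proof relies on the inflection curve of a holomorphic eigenform and on a study of the multiple components in the fibers of an orbifold map. The result excludes one of the two possible Hodge types for an eigenvalue of order five, which is the last open case of a vanishing conjecture of Papadima and Suciu. We do not exclude the other type. As applications, we give an interpolation theorem for the multiple points of a line arrangement, and we show that a bound of Dimca and Sernesi is never attained by a non-concurrent line arrangement with a point of multiplicity at least five.
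\end{abstract}

\maketitle

\section{Introduction}
The cohomology of a finite cyclic cover of an algebraic variety carries an action of the deck group and a Hodge filtration. Usually the second structure contains information which cannot be recovered from the first. For the Milnor fiber of a hyperplane arrangement both have been studied at length. Budur and Saito \cite{BS10} showed that the spectrum, an alternating sum of equivariant Hodge numbers over all degrees, is combinatorially determined. Much less is known about a single degree, even about degree one.

\subsection{Milnor fibers and monodromy}
Let $\sA$ be a central arrangement of $d$ complex hyperplanes with reduced defining polynomial $Q$. Its Milnor fiber $F\coloneqq\{Q=1\}$ has the monodromy $h(x)\coloneqq e^{2\pi i/d}x$. We write $H^1(F,\C)_\lambda$ for the $\lambda$-eigenspace of $h^*$. If $\sA$ has rank at least three, a general section by a $3$-dimensional subspace changes neither $H^1(F,\C)$, nor $h^*$, nor the Hodge structure. So it is enough to study line arrangements in $\CP^2$ which are \emph{non-concurrent}, i.e., the lines do not all pass through one point. Let $m_p$ denote the number of lines through a point $p$.

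Papadima and Suciu \cite[Conjecture 1.9]{PS17} conjectured that no eigenvalue of $h^*$ on $H^1(F,\C)$ has prime power order at least five. The best result in this direction is due to Xie, Yu and Zheng.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{XYZ26}}]\label{thm XYZ}
Let $\sA$ be a non-concurrent arrangement of $d$ lines. Assume that $H^1(F,\C)_\lambda\neq0$, where $\lambda$ has order $r>1$. Then we have the following.
\begin{itemize}
\item[(a)] $\sum m_p^2\geq d^2$, where the sum runs over the points with $m_p\geq3$ and $r\mid m_p$.
\item[(b)] $r\leq5$.
\end{itemize}
\end{theorem}
They also exclude $r=5$ for real arrangements. For complex arrangements this case is open.

The eigenspace $H^1(F,\C)_1$ has dimension $d-1$ and Hodge type $(1,1)$. The other eigenspaces have weight one \cite{BDS11,DP11}, so that
$$H^1(F,\C)_\lambda=H^{1,0}(F)_\lambda\oplus H^{0,1}(F)_\lambda,\qquad H^{0,1}(F)_\lambda=\overline{H^{1,0}(F)_{\bar\lambda}}\qquad(\lambda\neq1).$$
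Following Esnault \cite{Esn82}, Budur, Dimca and Saito \cite{BDS11} expressed the two summands by two different interpolation problems at the multiple points of $\sA$. The monodromy only records the sum of their dimensions. This leads to the following question.

\begin{que}\label{que}
How does $H^1(F,\C)_\lambda$ split into Hodge types? Is the splitting determined by the characteristic polynomial of $h^*$?
\end{que}

\subsection{Main results}
We give a complete answer to Question \ref{que}.

\begin{theorem}\label{thm main}
Let $\sA$ be a central complex hyperplane arrangement of rank at least three. Then $H^{1,0}(F)_\lambda=0$ for every $\lambda$ with $\mathrm{Im}\,\lambda>0$. Equivalently,
$$H^1(F,\C)_\lambda=\begin{cases}H^{0,1}(F)_\lambda,&\text{if }\mathrm{Im}\,\lambda>0,\\ H^{1,0}(F)_\lambda,&\text{if }\mathrm{Im}\,\lambda<0.\end{cases}$$
\end{theorem}

There is no assumption on the multiplicities or on the number of hyperplanes. Together with a variant of the count made in \cite{XYZ26}, the theorem gives the following description. Here $\xi_r\coloneqq e^{2\pi i/r}$ and $\Phi_r$ is the $r$-th cyclotomic polynomial.

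\begin{cor}\label{cor list}
With the above assumptions, the characteristic polynomials of $h^*$ on $H^1(F,\C)$ and on $H^{1,0}(F)$ are given by one row of the following table, for some integers $a,b\geq0$:
$$\begin{array}{l|l}
H^1(F,\C)&H^{1,0}(F)\\ \hline
(t-1)^{d-1}\Phi_2^{2a}\Phi_4^{b}&(t+1)^a(t-\xi_4^3)^b\\
(t-1)^{d-1}\Phi_3^{a}&(t-\xi_3^2)^a\\
(t-1)^{d-1}\Phi_5^{a}&(t-\xi_5^3)^a(t-\xi_5^4)^a.
\end{array}$$
\end{cor}

Let us explain what has to be proved. Write $\lambda=e^{2\pi ik/d}$ with $0<k<d$. A non-zero element of $H^{1,0}(F)_\lambda$ gives a foliation of $\CP^2$ of degree at most $k-2$ with $d$ invariant lines. The classical bound for the number of invariant lines \cite{AGL98,Per01} gives $k>d/3$. By Theorem \ref{thm XYZ}(b), only the case $k=2d/5$ is left, and this case is the content of the paper.

We treat it in two steps. First, the residue theorem on the union of the lines and Nadel's vanishing theorem show that the form is pulled back by an orbifold map. Second, we count inflection points on the components of the special fibers of this map and reach a contradiction. The use of inflection points to restrict pencils goes back to Stipins \cite{Sti07}, Pereira and Yuzvinsky \cite{PY08} and Yuzvinsky \cite{Yuz09}. We need the main result of the last paper.

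\begin{theorem}[\cite{Yuz09}]\label{thm Yuz}
A pencil of plane curves of degree at least two with irreducible general member has at most four members supported on unions of lines.
\end{theorem}

\begin{rmk}
We do not prove the conjecture of Papadima and Suciu. An eigenvalue of order five requires $H^{1,0}(F)_{\xi_5^2}\neq0$ or $H^{1,0}(F)_{\xi_5^3}\neq0$. Theorem \ref{thm main} rules out the first possibility only, see Remark \ref{rem left}.
\end{rmk}

\subsection{Application to line arrangements}
For $0<k<d$, the multiplier ideal of $\frac kd\sum_{\ell\in\sA}\ell$ is $\sJ_k\coloneqq\bigcap_p\fm_p^{\lfloor km_p/d\rfloor-1}$, where non-positive powers are trivial. By Nadel's theorem it imposes independent conditions on curves of degree $k-2$. In half of the range we can lower the degree by one.

\begin{cor}\label{cor interpolation}
Let $\sA$ be a non-concurrent arrangement of $d$ lines. Then
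$$H^1(\CP^2,\sJ_k(k-3))=0\quad\text{for all }0<k<d/2.$$
In particular, if $d=5n$, the points of multiplicity at least five impose independent conditions on curves of degree $2n-3$.
\end{cor}

Let $\mdr(\sA)$ be the minimal degree of a non-zero homogeneous polynomial vector field which kills $Q$, and let $m$ be the maximal multiplicity. Dimca and Sernesi \cite{DS14} proved that $\mdr(\sA)\geq 2d/m-2$. Equality holds for the dual Hesse arrangement ($m=3$) and the Hesse arrangement ($m=4$).

\begin{cor}\label{cor mdr}
If $\sA$ is non-concurrent and $m\geq5$, then $\mdr(\sA)>2d/m-2$.
\end{cor}

\subsection{Structure of the paper}
In section 2, we represent $H^{1,0}(F)_\lambda$ by polynomial $1$-forms and study their inflection curves. In section 3, we attach an orbifold map to a form of degree $2d/5$ and find its possible types. The main results are proved in section 4, and the applications in section 5.

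\subsection{Notations}
\begin{enumerate}
\item From now on $\sA$ is a non-concurrent arrangement of $d$ lines in $\CP^2$, and $D\coloneqq\{Q=0\}$ is their union.
\item $Y$ is the blow-up of $\CP^2$ at the points with $m_p\geq3$. We write $E_p$ for the exceptional curves and $H$ for the class of a general line.
\item $S$ is a smooth projective compactification of $F$ to which $h$ and the map $F\to Y$ extend. One has $H^{1,0}(F)_\lambda=H^0(S,\Omega^1_S)_\lambda$ for $\lambda\neq1$, see e.g. \cite[Proposition 2.1 and Lemma 3.1]{XYZ26}.
\item An effective divisor on $\CP^2$ and its equation are denoted by the same letter.
\end{enumerate}

\section{Eigenforms and inflection curves}
In this section, we fix an integer $0<k<d$ and set $\beta\coloneqq1-k/d$.

\subsection{Eigenforms}
By a projective $1$-form of degree $k$ we mean a section of $\Omega^1_{\CP^2}(k)$. This is a $1$-form on $\C^3$ whose coefficients are homogeneous of degree $k-1$ and which vanishes on the Euler field.

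\begin{defn}
An \emph{eigenform of degree $k$} is a non-zero projective $1$-form $\eta$ of degree $k$ such that the multivalued form $\omega\coloneqq Q^{-k/d}\eta$ on $\CP^2\setminus D$ is closed.
\end{defn}

Let $p\in D$. Choose affine coordinates $(x,y)$ centered at $p$, and let $f$ be the product of the $m=m_p$ linear forms vanishing at $p$. Then $Q/f$ is a unit at $p$. In local computations we absorb the unit $(Q/f)^{-k/d}$ into $\eta$, so that $\omega=f^{\beta-1}\eta$.

\begin{lm}\label{lem local}
Near $p$ we have
\begin{equation}\label{eq local}
\eta=a\,(x\,\dd y-y\,\dd x)+\beta g\,\dd f+f\,\dd g,
\end{equation}
where $g$ is holomorphic and $a$ is a homogeneous polynomial of degree $km/d-2$. In particular, $a=0$ unless $km/d$ is an integer at least $2$.
\end{lm}
\begin{proof}
Closedness means $f\,\dd\eta+(\beta-1)\dd f\wedge\eta=0$. This equation holds for each homogeneous part $\eta_s$ of $\eta$, where $\dd x$ and $\dd y$ have degree one. It shows that $\eta_s$ pulls back to zero on every line of $\{f=0\}$. Hence the contraction of $\eta_s$ with $x\partial_x+y\partial_y$ equals $fg_s$ for a polynomial $g_s$. Cartan's formula gives
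$$(s-km/d)\,f^{\beta-1}\eta_s=\dd(f^\beta g_s).$$
If $s=km/d$, then $g_s=0$, so $\eta_s=a\,(x\,\dd y-y\,\dd x)$. Now take the convergent sum $g=\sum_{s\neq km/d}g_s/(s-km/d)$.
\end{proof}

In the chart $s=y/x$ of the blow-up, (\ref{eq local}) reads
\begin{equation}\label{eq primitive}
\omega=\dd u_0(s)+\dd(f^\beta g),\qquad \dd u_0=f(1,s)^{\beta-1}a(1,s)\,\dd s.
\end{equation}
So $\omega$ has a continuous primitive with finitely many branches near each point of $E_p$. If $a=0$, it has one near $p$ itself.

\begin{lm}\label{lem eigenform}
An eigenform of degree $k$ exists if and only if $H^{1,0}(F)_\lambda\neq0$ for $\lambda=e^{2\pi ik/d}$. The corresponding holomorphic form on $S$ is the pull-back of $\omega$.
\end{lm}
\begin{proof}
The pull-back of $\omega$ to $F$ is $\eta|_F$, which has eigenvalue $\lambda$. It has locally bounded primitives near the boundary, so it is holomorphic on $S$.

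Conversely, let $0\neq\omega\in H^0(S,\Omega^1_S)_\lambda$. It is closed, and $\eta=Q^{k/d}\omega$ is a section of $\Omega^1_{\CP^2}(k)$ outside $D$. Over a general point of a line $\{y=0\}$ of $\sA$, the surface $S$ has coordinates $(x,w)$ with $w^d=y$ and $h^*w=e^{-2\pi i/d}w$. A local primitive of $\omega$ with eigenvalue $\lambda$ has the form $w^{d-k}g(x,y)=y^\beta g$. Hence $\eta$ is holomorphic there, and it extends to $\CP^2$ by Hartogs' theorem.
\end{proof}

\subsection{Inflection polynomials}
Let $\eta$ be a non-zero projective $1$-form of degree $k$. In affine coordinates write $\eta=A\,\dd y-B\,\dd x$, and set
$$v\coloneqq A\partial_x+B\partial_y,\qquad I(\eta)\coloneqq A\,v(B)-B\,v(A).$$
A curve is \emph{invariant} if $v$ is tangent to it. We recall the following standard facts, see \cite{Per01}.
\begin{itemize}
\item $I(\eta)$ comes from a homogeneous polynomial of degree $3(k-2)$, and $I(g\eta)=g^3I(\eta)$.
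\item $I(\eta)=0$ if and only if the foliation defined by $\eta$ is a pencil of lines.
\item An irreducible invariant curve on which $v$ is not identically zero divides $I(\eta)$ if and only if it is a line.
\end{itemize}

\begin{lm}\label{lem flex}
With the above notations, we have the following.
\begin{itemize}
\item[(1)] If $v$ vanishes to order $\nu\geq1$ at a point lying on $m$ invariant lines, then $I(\eta)$ vanishes there to order at least $m+2\nu-2$.
\item[(2)] Assume that $\{y=0\}$ is invariant, that $A(x,0)\not\equiv0$, and that $v$ has a local first integral $y^b(U(x)+O(y))$ with $b>0$ and $U\not\equiv0$. Set $\varphi\coloneqq U^{-1/b}$. Then
$$I(\eta)=y\,A(x,0)^3\,\varphi''/\varphi+O(y^2).$$
\end{itemize}
\end{lm}
\begin{proof}
(1) Take the point as origin. The function $\psi=xB-yA$ vanishes on the $m$ lines. The claim follows from the identity $x\,I(\eta)=A\,v(\psi)-\psi\,v(A)$.

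(2) Write $B=yB_1$ and $\rho=B_1(x,0)/A(x,0)$. A direct computation gives $I(\eta)=yA(x,0)^3(\rho'+\rho^2)+O(y^2)$. The first integral gives $\rho=-U'/(bU)=\varphi'/\varphi$.
\end{proof}

\begin{prop}\label{prop flex}
Let $\eta$ be an eigenform of degree $k$. Write $\eta=Z\eta_0$, where $Z$ is a polynomial of degree $z$ and $\eta_0$ has isolated zeros on $\CP^2$.
\begin{itemize}
\item[(1)] $I(\eta_0)$ is non-zero and divisible by $Q$. In particular, $d\leq3(k-2-z)$.
\item[(2)] Every line $\Gamma$ which is invariant for $\eta_0$ is a simple factor of $I(\eta_0)$.
\end{itemize}
\end{prop}
\begin{proof}
(1) At a general point of a line $\{y=0\}$ of $\sA$, Lemma \ref{lem local} gives $\omega=\dd(y^{b}g_0)$ with $b>0$ and $g_0$ a unit. So the line is invariant for $\eta_0$. Since $\sA$ is non-concurrent, the foliation is not a pencil of lines.

(2) Choose a general line at infinity and let $\Gamma=\{y=0\}$. Near a general point of $\Gamma$, the form $\omega$ has a primitive $u=y^b(U(x)+O(y))$ with $b>0$ and $U\not\equiv0$. We claim that $U$ has non-zero order at each point $p$ where $\Gamma$ meets another line of $\sA$.

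Take $p$ as origin, and let $m'\geq1$ be the number of these other lines. Expand the two terms $u_0(y/x)$ and $f^\beta g$ of (\ref{eq primitive}) in powers of $y$. In the first term, the coefficient of $y^e$ is a constant times $x^{-e}$. In the second, it involves only powers $x^s$ with $s>-e$. So no cancellation occurs, and $f^\beta g=O(y^b)$. Thus $g$ is divisible by the corresponding power of $y$, and
$$U(x)=c_0x^{-b}+x^{\beta m'}g_1(x)$$
with $c_0\in\C$ and $g_1$ holomorphic. The order of $U$ is therefore $-b$ or positive, as claimed.

There are at least two such points $p$, since $\sA$ is non-concurrent. Hence $\varphi=U^{-1/b}$ is not an affine function of $x$. Now apply Lemma \ref{lem flex}(2) to $\eta_0$.
\end{proof}

\section{Eigenforms of degree $2d/5$ and orbifold maps}
In this section, we always assume that $d=5n$ and that $\eta$ is an eigenform of degree $2n$. So $\beta=3/5$. We keep the notation $\eta=Z\eta_0$ and $z=\deg Z$. By Proposition \ref{prop flex}(1),
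\begin{equation}\label{eq z}
n-6-3z\geq0,
\end{equation}
and $R\coloneqq I(\eta)/Q$ is a non-zero polynomial of degree $n-6$.

\subsection{A second eigenform}
Since $h^*$ is defined over $\mathbb Q$, all primitive fifth roots of unity are eigenvalues. By Proposition \ref{prop flex}(1) there is no eigenform of degree $n$. Hence $H^{0,1}(F)_{\xi_5}\neq0$, and by conjugation there is an eigenform $\eta_1$ of degree $4n$. Write its local form (\ref{eq local}) as
$$\eta_1=a_1(x\,\dd y-y\,\dd x)+\tfrac15g_1\,\dd f+f\,\dd g_1.$$

Along a line $\ell\in\sA$, both $\eta$ and $\eta_1$ are multiples of $\dd\ell$. If $\ell\not\subset Z$, there is a unique rational section $c_\ell$ of $\sO_\ell(3n-6)$ such that
\begin{equation}\label{eq c}
R\,\eta_1=c_\ell\,\eta\quad\text{in }\Omega^1_{\CP^2}(5n-6)|_\ell.
\end{equation}
If $\ell\subset Z$, then $\ell^2$ divides $R$. In this case we set $c_\ell=0$, and (\ref{eq c}) still holds. Together the $c_\ell$ form a rational section $c$ of $\sO_D(3n-6)$.

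\begin{lm}\label{lem regular}
Let $p\in D$. If $5\nmid m_p$, then $c$ is regular at $p$. If $5\mid m_p$, then $\fm_p\,c\subset\sO_{D,p}$.
\end{lm}
\begin{proof}
Passing to the local forms only multiplies $c$ by a unit, so we may take $R=I(\eta)/f$.

Assume first that $5\nmid m_p$. Then $a=a_1=0$. Let $V_f$ and $V_g$ be the vector fields corresponding to $\dd f$ and $\dd g$, and set $\chi\coloneqq V_f(g)=-V_g(f)=-\det(V_f,V_g)$. We have $v=\beta gV_f+fV_g$. Differentiating componentwise, we get
$$v(v)=\beta^2g\chi V_f-f\chi V_g+\beta g\,v(V_f)+f\,v(V_g).$$
Hence
$$I(\eta)=\det(v,v(v))=\beta(1+\beta)fg\chi^2+\det\big(v,\ \beta g\,v(V_f)+f\,v(V_g)\big).$$
The last determinant is a cubic form in $g$ and $f$ with holomorphic coefficients. Its coefficient of $g^3$ is $\beta^3I(\dd f)$, which is divisible by $f$ because $f$ is a product of distinct linear forms. Therefore
$$R\equiv gM\pmod f,\qquad M=\beta(1+\beta)\chi^2+gM'$$
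with $M'$ holomorphic. Note that $\eta\equiv\frac35g\,\dd f$ and $\eta_1\equiv\frac15g_1\,\dd f$ modulo $f$. So $c=Mg_1/3$ on each branch where $g\not\equiv0$. On a branch where $g\equiv0$ we have $\chi\equiv0$, since $V_f$ is tangent to it, and both sides vanish. Thus $c=Mg_1/3$ is regular.

Now let $m_p=5j$. The conductor of $\sO_{D,p}$ consists of the functions vanishing to order at least $5j-1$ on each branch. So it suffices to show that $c$, up to a regular function, has order at least $5j-2$ on each branch.

Let $\ell=\{y=0\}$ be a branch not contained in $Z$, and scale $f$ so that $f=yx^{5j-1}+O(y^2)$. Along $\ell$ write $\eta=A\,\dd y$ and $\eta_1=A_1\dd y$. By (\ref{eq local}),
$$A=a(1,0)\,x^{2j-1}+O(x^{5j-1}),\qquad A_1=a_1(1,0)\,x^{4j-1}+O(x^{5j-1}).$$
The form $\omega$ has a primitive $y^{3/5}(U(x)+O(y))$ with $\frac35U=x^{-2(5j-1)/5}A$. Lemma \ref{lem flex}(2) gives
$$c_\ell=x^{1-5j}A_1A^2\,\varphi''/\varphi,\qquad\varphi=U^{-5/3}.$$
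There are two cases.
\begin{itemize}
\item If $a(1,0)=0$, we use that $\varphi''/\varphi$ has at most a double pole. This gives $\ord\,c_\ell\geq9j-4$.
\item If $a(1,0)\neq0$, then $\varphi$ is a constant times $x(1+O(x^{3j}))$. So $\varphi''/\varphi=O(x^{3j-2})$ and $\ord\,c_\ell\geq6j-4$.
\end{itemize}
Both bounds are at least $5j-2$, except for the second one when $j=1$. In that case $a$ is a non-zero constant, and on each of the five branches we have $c=RA_1/A=Ra_1/a+O(x^3)$. Since $Ra_1/a$ is a regular function, we are done.
\end{proof}

\begin{prop}\label{prop wedge}
We have $\eta\wedge\eta_1=0$.
\end{prop}
\begin{proof}
Let $P$ be the set of points of $D$ with $5\mid m_p$. The multiplier ideal $\sJ_{2n}$ defines a finite scheme containing $P$. Nadel's theorem \cite[Theorem 9.4.8]{Laz04} gives $H^1(\CP^2,\sJ_{2n}(s))=0$ for $s\geq2n-2$. So for each $p\in P$ there is a form $G$ of degree $2n+3$ which vanishes on $P\setminus\{p\}$ but not at $p$.

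The dualizing sheaf of $D$ is $\omega_D=\sO_D(5n-3)$, hence $cG$ is a rational section of $\omega_D$. Recall that such a section $\sigma$ is regular at $q$ if and only if $\mathrm{Res}_q(\phi\sigma)=0$ for all $\phi\in\sO_{D,q}$. Here $\mathrm{Res}_q$ is the sum of the residues over the branches, see \cite[Section II.6]{BHPV}.

By Lemma \ref{lem regular}, $cG$ is regular outside $p$. The residue theorem then gives $\mathrm{Res}_p(cG)=0$. By the same lemma, $\mathrm{Res}_p(\phi\,cG)=0$ for $\phi\in\fm_p$. Thus $cG$ is regular at $p$, and so is $c$.

Hence $c$ is a global section of $\sO_D(3n-6)$, and it is the restriction of a polynomial $C$. By (\ref{eq c}), $R\eta_1-C\eta$ is the product of $Q$ and a section of $\Omega^1_{\CP^2}(-6)$. This bundle has no non-zero sections. So $R\eta_1=C\eta$, and the claim follows since $R\neq0$.
\end{proof}

\subsection{The orbifold map}
The forms $\eta$ and $\eta_1$ give two holomorphic $1$-forms on $S$ with zero wedge product. They are linearly independent, since their eigenvalues differ. By the Castelnuovo--de Franchis theorem \cite[Section IV.5]{BHPV}, they are pulled back by a map $S\to\Sigma$ onto a smooth curve with connected fibers. The monodromy preserves the foliation, so it acts on $\Sigma$. We get a rational map
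$$\pi\colon\CP^2\dashrightarrow\Sigma/\langle h\rangle\cong\CP^1.$$
It is a pencil with irreducible general member, say of degree $N$.

The fifth power of the form on $\Sigma$ which induces $\omega$ is invariant. So $\omega$ is the pull-back by $\pi$ of a fifth root of a rational $5$-differential on $\CP^1$. In a local coordinate $w$ at $t\in\CP^1$, this root is a unit times $w^{b_t-1}\dd w$. We call $b_t$ the \emph{exponent} at $t$. Since the form is holomorphic on $\Sigma$, we have
\begin{equation}\label{eq exponents}
b_t\in\tfrac15\Z_{>0},\qquad\sum_{t\in\CP^1}(1-b_t)=2.
\end{equation}

A primitive of $\omega$ is constant along each line of $\sA$. So these lines lie in members of the pencil, and $N\geq2$ since $\sA$ is non-concurrent. Let $\Gamma$ be a component of the member over $t$, with multiplicity $\mu$, and let $e\geq0$ be its coefficient in $Z$. Comparing orders at a general point of $\Gamma$, we get
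\begin{equation}\label{eq e}
\mu b_t=\begin{cases}e+3/5,&\text{if }\Gamma\in\sA,\\ e+1,&\text{otherwise.}\end{cases}
\end{equation}

Let $\fX$ be the set of points at which $a\neq0$ in (\ref{eq local}). For $p\in\fX$ write $m_p=5j_p$.

\begin{lm}\label{lem base}
The map $\pi$ becomes a morphism on the blow-up $Y'$ of $\CP^2$ at $\fX$, and it has positive degree $n_p$ on each $E_p$.
\end{lm}
\begin{proof}
Suppose that $\pi$ is undefined at $q\in Y'$. Then some curve on a blow-up of $S$ is contracted to $q$ and dominates $\Sigma$. So $\omega$ pulls back to a non-zero form on this curve. On the other hand, by (\ref{eq primitive}) the form $\omega$ has a continuous primitive with finitely many branches near $q$. This primitive is constant on the curve, a contradiction. The second claim holds since $\omega$ restricts to $\dd u_0\neq0$ on $E_p$.
\end{proof}

It follows that every member has multiplicity exactly $n_p$ at $p$, and that different members are disjoint on $Y'$. Hence for divisors $\Gamma$ and $\Gamma'$ supported on different members,
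\begin{equation}\label{eq Bezout}
\sum_{p\in\fX}\mult_p\Gamma\cdot\mult_p\Gamma'=\deg\Gamma\cdot\deg\Gamma'.
\end{equation}

\subsection{Inflection points on the fibers}
The next inequality is our main tool for the pencil.

\begin{lm}\label{lem count}
Let $\Gamma$ be an irreducible component of a member. Let $\delta$ be its degree, $e$ its coefficient in $Z$, and $\alpha_p\coloneqq\mult_p\Gamma$. Then
$$\sum_{p\in\fX}\alpha_p\,(2j_p-2-e\alpha_p)<\frac{\delta(n-z)}2.$$
\end{lm}
\begin{proof}
Note that $\Gamma$ is invariant for $\eta_0$. Set $Q'=Q\Gamma$ if $\Gamma$ is a line outside $\sA$, and $Q'=Q$ otherwise. Then $R_0\coloneqq I(\eta_0)/Q'$ is a polynomial of degree at most $n-6-3z$. It is not divisible by $\Gamma$; for a line this is Proposition \ref{prop flex}(2).

Put $z_p\coloneqq\mult_pZ$. By (\ref{eq local}), $\eta_0$ vanishes to order $2j_p-1-z_p$ at $p\in\fX$. This order is positive, since several invariant lines meet at $p$. Lemma \ref{lem flex}(1) gives $\mult_pR_0\geq2(2j_p-2-z_p)$. We apply B\'ezout's theorem to $\Gamma$ and $R_0$, and then to $\Gamma$ and $Z-e\Gamma$:
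$$\sum_p\alpha_p(2j_p-2-z_p)<\frac{\delta(n-3z)}2,\qquad\sum_p\alpha_p(z_p-e\alpha_p)\leq\delta z.$$
The claim is the sum of these two inequalities.
\end{proof}

Let $\fX_1\coloneqq\{p\in\fX\mid j_p=1\}$ be the set of base points which lie on exactly five lines.

\begin{prop}\label{prop types}
We have
\begin{equation}\label{eq five}
\sum_{p\in\fX_1}n_p>\frac{N(n+z)}2.
\end{equation}
Moreover, the exponents different from $1$ are of one of the following two types:
\begin{itemize}
\item[(I)] $(\frac35,\frac35,\frac35,\frac35,\frac35)$;
\item[(II)] $(\frac15,\frac15,\frac35)$, and then $n_p\in\{3,5\}$ for all $p\in\fX_1$.
\end{itemize}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem count} to a general member. Since $j\leq2j-2$ for $j\geq2$, we get
$$\sum_{p\in\fX\setminus\fX_1}n_pj_p<N(n-z)/2.$$
On the other hand, (\ref{eq Bezout}) for $D$ and a general member gives $\sum_{p\in\fX}n_pj_p=Nn$. This proves (\ref{eq five}). In particular, $\fX_1$ is not empty.

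Let $p\in\fX_1$. Then $a$ is a constant, so $\dd u_0$ has exponent $3/5$ at five points of $E_p$ and exponent $1$ at all others. A point of $E_p$ with ramification index $r$ over $t$ has exponent $rb_t$. Hence $b_t\in\{\frac15,\frac35,1\}$ for all $t$.

Say that $\frac15$ occurs $s_1$ times and $\frac35$ occurs $s_3$ times. By (\ref{eq exponents}), $2s_1+s_3=5$. Over a point of exponent $\frac35$ there are $n_p$ distinct points of exponent $\frac35$, so $s_3n_p\leq5$. Over a point of exponent $\frac15$ every ramification index is $3$ or $5$. Thus $s_1>0$ forces $s_3=1$ and $n_p\in\{3,5\}$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm main}}
By Lemma \ref{lem eigenform}, we have to show that there is no eigenform of degree $k<d/2$. Suppose that there is one. Then $k>d/3$ by Proposition \ref{prop flex}(1), and $k/d$ has denominator at most $5$ by Theorem \ref{thm XYZ}(b). Hence $k=2d/5$, and we are in the situation of section 3. We exclude the two types in Proposition \ref{prop types}.

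Let $G_1,G_2,\ldots$ be the members over the points with exponent different from $1$. Let $L_i$ be the reduced sum of the lines of $\sA$ in $G_i$. By (\ref{eq e}), $D=\sum_iL_i$. If $G_i$ has exponent $\frac35$, then (\ref{eq e}) shows that its components have $(\mu,e)=(5s+1,3s)$ if they belong to $\sA$, and $(\mu,e)=(5s,3s-1)$ otherwise. So in this case
\begin{equation}\label{eq W}
G_i=L_i+5W_i\quad\text{with}\quad0\leq2W_i\leq Z.
\end{equation}
We write $w_{i,p}\coloneqq\mult_pW_i$.

\subsubsection{Type \textup{(I)}}
Summing (\ref{eq W}) over the five members, we get $N\geq n$ and $n_p=j_p+\sum_iw_{i,p}$. By Theorem \ref{thm Yuz}, one of them, say $G_1$, has a component $\Gamma\notin\sA$. Write its multiplicity as $5s$, and use the notations of Lemma \ref{lem count}.

For $p\in\fX\cap\Gamma$ we have $1\leq s\alpha_p\leq w_{1,p}\leq n_p/5$. Hence
\begin{align*}
2j_p-2-e\alpha_p+2\sum_{i\geq2}w_{i,p}&=2n_p-2w_{1,p}-2-(3s-1)\alpha_p\\
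&\geq2n_p-5w_{1,p}-1\ \geq\ n_p-1\ \geq\ \tfrac45n_p.
\end{align*}
Multiply by $\alpha_p$ and sum over $p$. By (\ref{eq Bezout}), Lemma \ref{lem count}, (\ref{eq W}) and (\ref{eq z}), we get
$$\frac45N<\frac{n-z}2+2\sum_{i\geq2}\deg W_i\leq\frac{n+z}2<\frac23n.$$
This contradicts $N\geq n$.

\subsubsection{Type \textup{(II)}}
Let $G_1$ and $G_2$ have exponent $\frac15$. By (\ref{eq e}), their components have $\mu=5e+3$ if they belong to $\sA$, and $\mu=5e+5$ otherwise. For $i=1,2$, let $K_i$ be the sum of the components of $G_i$, each taken with coefficient $e+1$. Then $G_i=5K_i-2L_i$. Together with (\ref{eq W}) this gives
$$5(K_1+K_2)=G_1+G_2-2G_3+2D+10W_3.$$
So the multiplicities $\kappa_{i,p}\coloneqq\mult_pK_i$ satisfy $\kappa_{1,p}+\kappa_{2,p}=2j_p+2w_{3,p}$. Let $\Gamma$ be a component of $G_1$. Lemma \ref{lem count}, (\ref{eq Bezout}) and the bound $2\deg W_3\leq z$ give
\begin{equation}\label{eq II}
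\sum_{p\in\fX}\alpha_p\,(\kappa_{1,p}+\kappa_{2,p}-2-e\alpha_p)<\frac{\delta(n+z)}2.
\end{equation}

For $q\in\{3,5\}$, let $T_{i,q}$ be the reduced sum of the components of $G_i$ with multiplicity exactly $q$. We claim that
\begin{equation}\label{eq T}
\deg T_{2,q}<\frac{n+z}2\quad\text{if the divisor $G_1$ is not divisible by $q$.}
\end{equation}
Choose $\Gamma\subset G_1$ with $q\nmid\mu$. Let $p\in\fX\cap\Gamma$ and $\tau_p\coloneqq\mult_pT_{2,q}$. Then
$$\kappa_{2,p}\geq\tau_p\quad\text{and}\quad\kappa_{1,p}-e\alpha_p\geq1.$$
Equality in the first means that all components of $G_2$ through $p$ have multiplicity $q$, so that $q\mid n_p$. Equality in the second means that $\Gamma$ is smooth at $p$ and is the only component of $G_1$ there, so that $n_p=\mu$. The two cannot both hold. Hence $\tau_p\leq\kappa_{1,p}+\kappa_{2,p}-2-e\alpha_p$, and (\ref{eq T}) follows from (\ref{eq II}) and (\ref{eq Bezout}).

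Let $p\in\fX_1$ and $q=n_p\in\{3,5\}$. All multiplicities in $G_1$ and $G_2$ are $3$, $5$ or at least $8$. So $p$ lies on both $T_{1,q}$ and $T_{2,q}$. If $G_1$ were divisible neither by $3$ nor by $5$, then (\ref{eq T}) would give
$$\sum_{p\in\fX_1}n_p\leq\sum_{q=3,5}q\,\deg T_{1,q}\cdot\deg T_{2,q}\leq\frac{N(n+z)}2,$$
which contradicts (\ref{eq five}). Thus $G_1$ is divisible by some $q_1\in\{3,5\}$. By symmetry, $G_2$ is divisible by some $q_2\in\{3,5\}$.

For $p\in\fX_1$, both $q_1$ and $q_2$ divide the prime $n_p$. So $q_1=q_2$, and the pencil is spanned by two $q_1$-th powers. Then its general member is reducible. This contradiction completes the proof. \qed

\subsection{Proof of Corollary \ref{cor list}}
We first show that two non-trivial eigenvalues cannot have coprime orders $r$ and $r'$. The count follows the proof of \cite[Theorem 1.6]{XYZ26}. Suppose that they do. Then $d\geq rr'\geq6$. Let $t_m$ be the number of points of multiplicity $m$. No $m\leq5$ is divisible by both $r$ and $r'$. So the two inequalities given by Theorem \ref{thm XYZ}(a) add up to
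\begin{equation}\label{eq two}
2d^2\leq9t_3+16t_4+25t_5+2\sum_{m\geq6}m^2t_m.
\end{equation}

If some point has multiplicity $d-1$ or $d-2$, then $\sum_{m\geq3}m^2t_m$ is at most $(d-1)^2$ or $(d-2)^2+9$, respectively. This is excluded by Theorem \ref{thm XYZ}(a). Hence Hirzebruch's inequality \cite[(9)]{Hir86} applies:
$$t_2+\tfrac34t_3\geq d+\sum_{m\geq5}(2m-9)t_m.$$
Combining it with $d^2=d+\sum_mm(m-1)t_m$, we get
$$2d^2\geq6d+9t_3+24t_4+44t_5+2\sum_{m\geq6}(m^2+3m-18)t_m,$$
which contradicts (\ref{eq two}).

By Theorem \ref{thm XYZ}(b), the orders of the non-trivial eigenvalues therefore lie in $\{2,4\}$, in $\{3\}$ or in $\{5\}$. Conjugation shows that $H^{1,0}(F)_{-1}$ has half the dimension of $H^1(F,\C)_{-1}$. The other entries of the table follow from Theorem \ref{thm main}. \qed

\subsection{Some remarks}

\begin{rmk}
The bound $k\geq d/2$ for the degree of an eigenform is sharp, since the Hesse arrangement has the eigenvalue $-1$, see \cite{BDS11}. The assumption on the rank is also necessary. For $d\geq5$ lines through the point $x=y=0$, the form $x\,\dd y-y\,\dd x$ is an eigenform of degree $2<d/2$.
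\end{rmk}

\begin{rmk}\label{rem left}
By Theorem \ref{thm main}, the multiplicity of $\xi_5$ for $d=5n$ lines is the single number $h^1(\CP^2,\sJ_{3n}(3n-3))$, see (\ref{eq Esnault}) below. So the vanishing conjecture of Papadima and Suciu is now equivalent to the non-existence of eigenforms of degree $3n$. Our argument does not reach this case. The polynomial $R$ then has degree $4n-6$, and the vanishing used at the end of Proposition \ref{prop wedge} is lost.
\end{rmk}

\section{Line arrangements}
Let $\widetilde Y$ be the normalization of $Y$ in $F$. It has only quotient singularities, and $S$ is a resolution of it.

\subsection{Proof of Corollary \ref{cor interpolation}}
Set $N_k\coloneqq kH-\sum_p\lfloor km_p/d\rfloor E_p$ on $Y$. By \cite{Esn82}, the direct image of $\sO_{\widetilde Y}$ is $\bigoplus_{k=0}^{d-1}\sO_Y(-N_k)$. The $k$-th summand consists of multiples of $Q^{k/d}$, so $h^*$ acts on it by $\bar\lambda$, where $\lambda=e^{2\pi ik/d}$. Conjugation and Serre duality give, as in \cite{BDS11},
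\begin{equation}\label{eq Esnault}
\dim H^{1,0}(F)_\lambda=h^1(Y,-N_k)=h^1(Y,K_Y+N_k)=h^1(\CP^2,\sJ_k(k-3)).
\end{equation}
So the first claim follows from Theorem \ref{thm main}. The second is the case $k=2n$, because the scheme defined by $\sJ_{2n}$ contains all points with $m_p\geq5$. \qed

\subsection{Proof of Corollary \ref{cor mdr}}
Suppose that $\theta\neq0$ kills $Q$ and has degree $k-2$, where $k\leq2d/m$. Then $k<d/2$. The field $\theta$ is not a multiple of the Euler field. Contracting the volume form with these two fields gives a non-zero projective $1$-form $\eta$ of degree $k$, for which all lines of $\sA$ are invariant.

At $p\in D$, the contraction of $\eta$ with $x\partial_x+y\partial_y$ is divisible by $f$. Hence $\eta=\phi_1(x\,\dd y-y\,\dd x)+\phi_2\,\dd f$ with $\phi_1,\phi_2$ holomorphic. In the chart $s=y/x$ we get
$$f^{-k/d}\eta=\phi_1\,x^{2-km_p/d}f(1,s)^{-k/d}\,\dd s+\phi_2\,f^{-k/d}\,\dd f.$$
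Since $km_p/d\leq2$ and $k<d$, the pull-back of $Q^{-k/d}\eta$ to $\widetilde Y$ is holomorphic in codimension one. As $\widetilde Y$ has quotient singularities, this form extends to $S$ \cite[Lemma 1.11]{Ste77}. It is a non-zero element of $H^{1,0}(F)_\lambda$ with $\lambda=e^{2\pi ik/d}$, which contradicts Theorem \ref{thm main}. \qed

\begin{thebibliography}{BHPV}

\bibitem[AGL98]{AGL98} J. C. Art\'es, B. Gr\"unbaum, J. Llibre, \emph{On the number of invariant straight lines for polynomial differential systems}, Pacific J. Math. 184 (1998), 207--230.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BDS11]{BDS11} N. Budur, A. Dimca, M. Saito, \emph{First Milnor cohomology of hyperplane arrangements}, Contemp. Math. 538 (2011), 279--292.

\bibitem[BS10]{BS10} N. Budur, M. Saito, \emph{Jumping coefficients and spectrum of a hyperplane arrangement}, Math. Ann. 347 (2010), 545--579.

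\bibitem[DP11]{DP11} A. Dimca, S. Papadima, \emph{Finite Galois covers, cohomology jump loci, formality properties, and multinets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011), 253--268.

\bibitem[DS14]{DS14} A. Dimca, E. Sernesi, \emph{Syzygies and logarithmic vector fields along plane curves}, J. \'Ec. polytech. Math. 1 (2014), 247--267.

\bibitem[Esn82]{Esn82} H. Esnault, \emph{Fibre de Milnor d'un c\^one sur une courbe plane singuli\`ere}, Invent. Math. 68 (1982), 477--496.

\bibitem[Hir86]{Hir86} F. Hirzebruch, \emph{Singularities of algebraic surfaces and characteristic numbers}, Contemp. Math. 58 (1986), 141--155.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[PS17]{PS17} S. Papadima, A. I. Suciu, \emph{The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy}, Proc. Lond. Math. Soc. (3) 114 (2017), 961--1004.

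\bibitem[Per01]{Per01} J. V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier 51 (2001), 1385--1405.

\bibitem[PY08]{PY08} J. V. Pereira, S. Yuzvinsky, \emph{Completely reducible hypersurfaces in a pencil}, Adv. Math. 219 (2008), 672--688.

\bibitem[Ste77]{Ste77} J. H. M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem[Sti07]{Sti07} J. Stipins, \emph{On finite $k$-nets in the complex projective plane}, Ph.D. thesis, University of Michigan, 2007.

\bibitem[XYZ26]{XYZ26} B. Xie, C. Yu, Z. Zheng, \emph{Monodromy eigenvalues of Milnor fibers for line arrangements}, arXiv:2609.06416.

\bibitem[Yuz09]{Yuz09} S. Yuzvinsky, \emph{A new bound on the number of special fibers in a pencil of curves}, Proc. Amer. Math. Soc. 137 (2009), 1641--1648.

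\end{thebibliography}
\end{document}
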